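\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyr}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyr}{"58}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\sB}{\mathcal B}
\newcommand{\sC}{\mathcal C}
\newcommand{\sE}{\mathcal E}
\newcommand{\sG}{\mathcal G}
\newcommand{\sH}{\mathcal H}
\newcommand{\sL}{\mathcal L}
\newcommand{\sO}{\mathcal O}
\newcommand{\sU}{\mathcal U}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
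\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\dlog}{\operatorname{dlog}}

\begin{document}

\title[Hasse principle for tori in positive characteristic]
{Hasse principle for tori on curves over higher local fields of positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\emph{Abstract.}
Let $K$ be the function field of a curve over a $d$-dimensional local field of characteristic $p>0$. We show that the reciprocity obstruction attached to locally constant cohomology classes of degree $d+2$ is the only obstruction to the Hasse principle for torsors under $K$-tori, with no condition at $p$. The proof rests on an extension theorem for characters of commutative algebraic groups over higher local fields, and on an existence theorem for the idele class group of a curve over such a field. We also show that the Tate--Shafarevich group of a $K$-torus can be infinite when $d\ge2$.
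\end{quote}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:Intro}
The failure of the Hasse principle for torsors under tori is explained by a reciprocity obstruction over several classes of fields. This is due to Sansuc \cite{Sansuc} for number fields, to Harari--Szamuely \cite{HS} for function fields of $p$-adic curves, and to Colliot-Th\'el\`ene--Harari \cite{CH} for function fields of curves over $\mathbb C((t))$. Izquierdo \cite{Iz} treated curves over higher local fields whose $1$-local residue field has characteristic zero. The proofs for function fields use the finiteness of \'etale cohomology with finite coefficients. In characteristic $p$, they therefore apply only to the prime-to-$p$ part. The purpose of this paper is to settle the question, $p$-part included, for curves over all higher local fields of characteristic $p$.

\subsection{Main results}\label{sec:MR}
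Let $d\ge1$ and let $k=\F_q((t_1))\cdots((t_d))$ be a $d$-local field of characteristic $p$. Let $K$ be the function field of a smooth, projective and geometrically connected curve over $k$. By a place of $K$ we mean a closed point of this curve. We write $H^{j+1}(Z)$ for the \'etale cohomology group $H^{j+1}(Z,\Q/\Z(j))$. For every place $v$, the completion $K_v$ is a $(d+1)$-local field, and Kato defined an isomorphism $\inv_v\colon H^{d+2}(K_v)\to\Q/\Z$.

Let $Y$ be a smooth $K$-variety with an adelic point $(y_v)$. Let $H^{d+2}_{\rm lc}(Y)$ be the group of classes in $H^{d+2}(Y)$ whose pull-back to $Y_{K_v}$ comes from $H^{d+2}(K_v)$ for every $v$. Following \cite{HS} and \cite{Iz}, we consider the homomorphism
\[
\rho_Y\colon H^{d+2}_{\rm lc}(Y)\to\Q/\Z,\qquad \alpha\mapsto\sum_v\inv_v(\alpha(y_v)).
\]
It does not depend on $(y_v)$. By the reciprocity law, it vanishes if $Y(K)\neq\emptyset$. Our main result is the converse.

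\begin{thm}\label{thm:Main-1}
Let $G$ be a torus, or more generally a smooth group of multiplicative type, over $K$. Let $Y$ be a $G$-torsor which has an adelic point. If $\rho_Y=0$, then $Y(K)\neq\emptyset$.
\end{thm}

For tori, this is the analogue in characteristic $p$ of the theorems of \cite[\S~5]{HS} and \cite[Thm.~7.1]{Iz}. To our knowledge, it is new already for $d=1$.

For a $K$-torus $T$ with character lattice $\widehat T$ and a field $F\supset K$, we let $\sH(F,T)=H^{d+1}(F,\widehat T\otimes\Q/\Z(d))$. We set
\[
\Sha^1(T)=\Ker\Big(H^1(K,T)\to\prod_vH^1(K_v,T)\Big),\quad
\Sha'(T)=\Ker\Big(\sH(K,T)\to\prod_v\sH(K_v,T)\Big).
\]
The second group is denoted by $\Sha^{d+2}(\widehat T\otimes\Z(d))$ in the motivic notation of \cite{Iz}.

\begin{thm}\label{thm:Main-2}
We have the following.
\begin{enumerate}
\item For every $K$-torus $T$, there is a canonical pairing $\Sha^1(T)\times\Sha'(T)\to\Q/\Z$ whose left kernel is zero.
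\item If $d\ge2$, there are an elliptic curve and a torus $T$ over $k$ such that $\Sha^1(T_K)$ is infinite, where $K$ is the function field of this curve.
\end{enumerate}
\end{thm}

In the settings of \cite{HS} and \cite{Iz}, the group $\Sha^1(T)$ is finite. Item (2) shows that their dualities of finite groups cannot hold in characteristic $p$ for $d\ge2$. We do not determine the right kernel in item (1). We also do not treat the higher local fields of characteristic zero whose $1$-local residue field has characteristic $p$.

\vskip .2cm

Theorem~\ref{thm:Main-1} is deduced from two further results. Let $\sG_k$ be the category of smooth commutative $k$-group schemes whose group of geometric components is finitely generated. For $B\in\sG_k$, we define in \S~\ref{sec:Char} a group $B^\star$ of characters of finite order of $B(k)$, which we call continuous. As in Kato's work \cite{Kato-Ex}, continuity is defined by induction on $d$ and not by a topology. The first result is a theorem of Hahn--Banach type.

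\begin{thm}\label{thm:Main-3}
Let $f\colon A\to B$ be a homomorphism in $\sG_k$ and let $n\ge1$. If $\chi\in A^\star$ vanishes on $f^{-1}(nB(k))$, then there is $\chi'\in B^\star$ such that $n\chi'=0$ and $\chi=\chi'\circ f$.
\end{thm}

The second result is an existence theorem. Let $E$ be the function field of a regular, integral, projective and generically smooth curve over $k$. Let $C_E$ be its idele class group, formed with the multiplicative groups $E_v^\times$. Let $C_E^\star$ be the group of characters of $C_E$ which come from continuous characters of a Picard scheme with modulus (see \S~\ref{sec:Pic}).

\begin{thm}\label{thm:Main-4}
For $\beta\in H^{d+1}(E)$, let $\chi_\beta((y_v))=\sum_v\inv_v(\beta\cup\{y_v\})$.
\begin{enumerate}
\item The map $\beta\mapsto\chi_\beta$ is a surjection $H^{d+1}(E)\to C_E^\star$.
\item Its kernel is divisible and equals $\Ker(H^{d+1}(E)\to\prod_vH^{d+1}(E_v))$.
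\item The characters $\chi_\beta$ separate the points of $C_E$.
\end{enumerate}
\end{thm}

For smooth curves and $d=1$, this corresponds to the duality between Picard and Brauer groups. That duality is due to Lichtenbaum \cite{Li} and Saito \cite{Saito} without modulus, and to Krishna--Rathore--Sadhukhan \cite{KRS} with modulus. The local counterpart for all $d$ is \cite[Thm.~2]{Kato-Ex}. Galet \cite{Galet} proved the non-degeneracy of the local pairings for finite modules and tori over higher local fields, without describing their images.

\subsection{Overview of proofs}\label{sec:Outline}
An adelic point of a torsor defines a point $c$ of a generalized Picard scheme $P$. The torsor is trivial if $c$ lies in the subgroup $Z\subset P(k)$ generated by the groups $G(K_v)$. The construction behind the flasque resolutions of Colliot-Th\'el\`ene--Sansuc \cite{CS} shows that $Z$ is the image of a single homomorphism in $\sG_k$. If $c\notin Z$, then Theorem~\ref{thm:Main-3} gives a continuous character which separates $c$ from $Z$, and Theorem~\ref{thm:Main-4} turns this character into a cohomology class. A second use of Theorem~\ref{thm:Main-3}, over the fields $K_v$, shows that the class is locally constant on the torsor. This is carried out in \S~\ref{sec:HP}.

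We prove Theorem~\ref{thm:Main-3} in Sections~\ref{sec:Small} and~\ref{sec:Char} by passing to the residue field. The use of Greenberg transforms for this purpose goes back to Serre; see \cite{Suzuki} and \cite{BS} for its role in duality theory. The main point here is Proposition~\ref{prop:Lift}, which replaces local compactness.

Theorem~\ref{thm:Main-4} is proved in Sections~\ref{sec:Coh} and~\ref{sec:Exist}. For characters of order $p$, we combine coherent duality, the Cartier operator and the self-duality of $k$. This technique originates in \cite{Milne-ENS}, and it was used for $2$-local fields by Krishna--Majumder \cite[\S~3]{KM}.

\subsection{Notations}\label{sec:Notn}
All fields have characteristic $p$. A $0$-local field is a finite field. A $d$-local field is a complete discrete valuation field with $(d-1)$-local residue field. Such a structure on a field is unique, and it passes to finite extensions. A character is a homomorphism to $\Q/\Z$. We write $M\{p\}$ for the $p$-primary part of an abelian group $M$, and $R_{F'/F}$ for Weil restriction.

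We define $\sG_F$ as above for any field $F$, and we let $B^0$ be the identity component of $B\in\sG_F$. For a closed subgroup scheme $H\subset B$, we let $H^\natural\in\sG_F$ be its maximal smooth subgroup \cite[Lem.~C.4.1]{CGP}. Every morphism from a smooth $F$-scheme to $H$ factors through $H^\natural$. Every $B\in\sG_F$ has a split unipotent subgroup $B_s$ such that $B/B_s$ contains no $\G_a$.

The $p$-part of $\Q/\Z(j)$ is $\nu(j)[-j]$, where $\nu(j)=\varinjlim_mW_m\Omega^j_{\log}$. Differential forms are absolute. For a field $F$, the group $H^{j+1}(F)\{p\}$ is generated by the symbols $[w]\cup\{x_1,\dots,x_j\}$ with $w\in W_m(F)$ and $x_i\in F^\times$. In particular, it is divisible. A form $\eta\in\Omega^j_F$ defines a class $[\eta]\in H^{j+1}(F)$ which is killed by $p$.

We use the following facts about a $d$-local field $k$ with residue field $\kappa$ and uniformizer $t$. The isomorphism $\inv_k\colon H^{d+1}(k)\to\Q/\Z$ commutes with corestriction and kills $H^{d+1}(\sO_k)$. It satisfies $\inv_k(b\cup\{t\})=\inv_\kappa(b)$ for $b\in H^d(\sO_k)=H^d(\kappa)$ (see \cite[\S~3]{Kato80}). If $E$ is the function field of a regular projective curve over $k$, then $\sum_v\inv_v=0$ on $H^{d+2}(E)$. This is the reciprocity law (cf.\ \cite[\S~1]{Kato86}, \cite{JSS}).

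We write $\res_k(\omega)=\inv_k[\omega]\in\frac1p\Z/\Z=\F_p$ for $\omega\in\Omega^d_k$. With the usual choice of signs, we have
\begin{equation}\label{eqn:res}
\res_k\Big(\sum_i\omega_it^i\wedge\dlog t\Big)=\res_\kappa(\omega_0)\qquad(\omega_i\in\Omega^{d-1}_\kappa).
\end{equation}

\section{Small subgroups of commutative groups}\label{sec:Small}
In this section, we introduce a class of subgroups of $B(k)$ and show that they lift along arbitrary homomorphisms. We write $k=\kappa((t))$ and $\sO=\kappa[[t]]$.

\subsection{Charts}
By an $\sO$-group we mean a smooth, separated and commutative $\sO$-group scheme $\sB$ whose fibers lie in $\sG_k$ and $\sG_\kappa$. Its identity component $\sB^0$ is of finite type, and $\sB(\sO)/\sB^0(\sO)$ is finitely generated. For $N\ge1$, we let
\[
\sB_N=R_{(\sO/t^N)/\kappa}(\sB\otimes\sO/t^N)\in\sG_\kappa .
\]
The map $\sB(\sO)\to\sB_N(\kappa)=\sB(\sO/t^N)$ is surjective. Its kernel is uniquely divisible by the integers prime to $p$.

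\begin{defn}
A chart of $B\in\sG_k$ is a pair $(\sB,h)$, where $\sB$ is an $\sO$-group and $h\colon\sB_k\to B$ is a homomorphism. Its image is $h(\sB(\sO))$. A subgroup of $B(k)$ is small if it is the image of a chart.
\end{defn}

Finite sums and homomorphic images of small subgroups are small. Finitely generated subgroups are small, as one sees by taking $\sB=\Z^r$. A small subgroup of $\G_a(k)$ is bounded, because it is the sum of $h(\sB^0(\sO))$ and a finite group. The groups $t^{-i}\sO$ are small.

\begin{lem}\label{lem:Sub}
Let $\sB$ be an $\sO$-group and let $H\subset\sB_k$ be a closed subgroup scheme. There is a homomorphism of $\sO$-groups $\sC\to\sB$ which maps $\sC_k$ into $H^\natural$ and $\sC(\sO)$ onto $H(k)\cap\sB(\sO)$.
\end{lem}
\begin{proof}
Let $\sC'$ be the group smoothening \cite[\S~7.1, Thm.~5]{BLR} of the schematic closure of $(H\cap\sB^0_k)^\natural$ in $\sB^0$. Then $\sC'(\sO)=H(k)\cap\sB^0(\sO)$. The quotient of $H(k)\cap\sB(\sO)$ by this subgroup is finitely generated. We can therefore take $\sC=\sC'\times\Z^r$.
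\end{proof}

Thus the intersection of a small subgroup of $B(k)$ with $H(k)$ is small in $H^\natural(k)$, for every closed subgroup scheme $H\subset B$. Moreover, given two charts $(\sB,h)$ and $(\sB',h')$ of $B$, there is a homomorphism of $\sO$-groups $\sC\to\sB\times\sB'$ whose image on $\sO$-points is $\{(b,b')\mid h(b)=h'(b')\}$. We call $\sC$ a fiber product of the two charts. In particular, $\Sigma\cap f^{-1}(\Sigma')$ is small if $f\colon A\to B$ is a homomorphism and $\Sigma\subset A(k)$, $\Sigma'\subset B(k)$ are small.

\begin{lem}\label{lem:Small}
For $B\in\sG_k$, we have the following.
\begin{enumerate}
\item If $B$ contains no $\G_a$, then $B(k)$ is small.
\item If $W\subset B$ is split unipotent, then every small subgroup of $(B/W)(k)$ is the image of a small subgroup of $B(k)$.
\item There is an increasing sequence of small subgroups $\Sigma_i\subset B(k)$ such that every small subgroup lies in some $\Sigma_i$.
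\end{enumerate}
\end{lem}
\begin{proof}
In (1), the group $B^0$ has a N\'eron lft-model by \cite[\S~10.2, Thm.~2]{BLR}. Its component group is finitely generated by \cite[Prop.~3.5]{HN}. Hence $B^0(k)$ is small, and so is $B(k)$.

For (2), we can assume that $W=\G_a$. Let $(\sB,h)$ be a chart of $B/W$. Since $B(k)\to(B/W)(k)$ is surjective, finitely generated subgroups lift, and we can assume that $\sB=\sB^0$. The pull-back of $B$ is an extension of $\sB_k$ by $\G_a$. Coherent cohomology of $\sB$ commutes with inverting $t$. Hence the underlying $\G_a$-torsor extends to a torsor $\sE$ over $\sB$ under the $\sO$-model of $\G_a$ given by the lattice $t^{-i}\sO$, for some $i$.

Let $m$ be the group law of $\sB$. The group law of the extension is a trivialization of the torsor $m^*\sE-{\rm pr}_1^*\sE-{\rm pr}_2^*\sE$ over $\sB_k\times\sB_k$. As $\sB\times\sB$ is quasi-compact, this trivialization extends to $\sB\times\sB$ after we increase $i$. The same holds for the zero section. The group axioms hold by flatness. Thus $\sE$ is a chart of $B$, and $\sE(\sO)\to\sB(\sO)$ is surjective.

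We prove (3) by induction on $\dim B$. By (1), we can assume that $\G_a\subset B$. We choose a sequence for $B/\G_a$ and lift its terms to small subgroups $\Sigma'_i$. We set $\Sigma_i=\Sigma'_1+\dots+\Sigma'_i+t^{-i}\sO$. If $\Sigma$ is small, then $\Sigma\subset\Sigma'_i+((\Sigma+\Sigma'_i)\cap\G_a(k))$ for some $i$. The last intersection is small, and hence bounded.
\end{proof}

\subsection{Lifting along homomorphisms}
The treatment of additive polynomials in the next proof is the classical one of Tits (see \cite[App.~B]{CGP}) and van den Dries--Kuhlmann \cite{DK}.

\begin{prop}\label{prop:Lift}
Let $f\colon A\to B$ be a homomorphism in $\sG_k$ and let $\Sigma\subset B(k)$ be small. There is a small subgroup $\Sigma'\subset A(k)$ such that $f(\Sigma')=\Sigma\cap f(A(k))$.
\end{prop}
\begin{proof}
It suffices to arrange that $f(\Sigma')\supset\Sigma\cap f(A(k))$, since we can then intersect $\Sigma'$ with $f^{-1}(\Sigma)$. By Lemma~\ref{lem:Small}, we have $A(k)=A_s(k)+\Sigma_0$ with $\Sigma_0$ small. If $B$ contains no $\G_a$, then $f$ kills $A_s$ and we take $\Sigma'=\Sigma_0$.

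Suppose next that $B=\G_a$. Replacing $\Sigma$ by $\Sigma+f(\Sigma_0)$, we can assume that $A=A_s$. The subgroup $pA$ is split unipotent and is killed by $f$. By Lemma~\ref{lem:Small}(2), we can replace $A$ by $A/pA$. The latter is a vector group (cf.\ \cite[Cor.~B.1.12]{CGP}).

We thus have $f=\sum_jf_j(x_j)$ with additive polynomials $f_j$. We choose the coordinates so that $\sum_j\deg f_j$ is minimal, where $\deg0=0$, and we discard the variables with $f_j=0$. Let $c_jx_j^{p^{e_j}}$ be the leading term of $f_j$. Suppose that $\sum_jc_jy_j^{p^{e_j}}=0$ for some $y\neq0$ with coordinates in $k$. Say $y_1\neq0$ and $e_1$ is maximal among the $e_j$ with $y_j\ne0$. Then the substitution
\[
x_1\mapsto y_1x_1,\qquad x_j\mapsto x_j+y_jx_1^{p^{e_1-e_j}}\quad(j>1,\ y_j\neq0)
\]
lowers $\deg f_1$ and leaves the other $f_j$ unchanged. This contradicts minimality.

It follows that the sum of the subspaces $c_jk^{p^{e_j}}\subset k$ is direct. For $e=\max_je_j$, these are finite-dimensional spaces over the complete field $k^{p^e}$. By the equivalence of norms, there is $C>0$ such that $|\sum_jc_jx_j^{p^{e_j}}|\ge C\max_j|x_j|^{p^{e_j}}$ for all $x$. The leading terms therefore dominate for large $x$, and $f^{-1}(\Sigma)$ is bounded. So it lies in a small subgroup.

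In general, we use induction on $\dim B$, and we can assume that $\G_a\subset B$. Let $\bar f\colon A\to B/\G_a$ be the composite map. Let $\Sigma_1\subset A(k)$ be given by induction for $\bar f$ and the image of $\Sigma$. Let $\Sigma_2$ be given by the previous case for the map $(\Ker\bar f)^\natural\to\G_a$ and the small subgroup $(\Sigma+f(\Sigma_1))\cap\G_a(k)$. Then $\Sigma'=\Sigma_1+\Sigma_2$ has the required property.
\end{proof}

\begin{lem}\label{lem:Tors}
Let $k$ be $d$-local with $d\ge0$ and let $B\in\sG_k$. Then the torsion subgroup of $B(k)$ has finite exponent, and $\bigcap_nnB(k)=0$.
\end{lem}
\begin{proof}
If $d=0$, then $B(k)$ is finitely generated. Let $d\ge1$. The group $B(k)/B^0(k)$ is finitely generated. For large $e$, the subgroup $p^eB^0$ is semi-abelian, since $p^e$ kills the geometric unipotent radical. We can therefore assume that $B$ is semi-abelian.

Let $\sB$ be its N\'eron lft-model. The kernels of the maps $B(k)\to\sB_N(\kappa)$ have zero intersection. Since $B(k)$ has finitely many points of order $p$, these kernels are torsion-free for large $N$. Both claims now follow by induction on $d$.
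\end{proof}

\section{Continuous characters}\label{sec:Char}
The goal of this section is to prove Theorem~\ref{thm:Main-3}. We fix a coefficient field at every level of the tower of residue fields. Lemma~\ref{lem:Weil} will show that this choice does not matter.

\subsection{The group $B^\star$}
\begin{defn}
Let $k$ be $d$-local and let $B\in\sG_k$. If $d=0$, we let $B^\star$ be the group of all characters of finite order of $B(k)$. Let $d\ge1$. For an $\sO$-group $\sB$, we let $\sB^\star=\bigcup_N\sB_N^\star$, viewed as a group of characters of $\sB(\sO)$. We let $B^\star$ be the group of characters $\chi$ of finite order of $B(k)$ such that $\chi\circ h\in\sB^\star$ for every chart $(\sB,h)$.
\end{defn}

It is clear that $B\mapsto B^\star$ is a contravariant functor. In particular, $(A\times B)^\star=A^\star\times B^\star$.

\begin{lem}\label{lem:Easy}
A character $\chi$ of finite order of $B(k)$ is continuous if its order is prime to $p$, or if it vanishes on $B^0(k)$.
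\end{lem}
\begin{proof}
For every chart $(\sB,h)$, the character $\chi\circ h$ comes from a character of $\sB_1(\kappa)$ with the same property. We conclude by induction on $d$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Main-3}}
The statement of the theorem holds for $d=0$ because $\Z/n$ is an injective $\Z/n$-module. We let $d\ge1$ and assume it over $\kappa$.

\begin{lem}\label{lem:HB-O}
Let $g\colon\sC\to\sB$ be a homomorphism of $\sO$-groups. If $\chi\in\sC^\star$ vanishes on $g^{-1}(n\sB(\sO))$, then $\chi=\chi'\circ g$ for some $\chi'\in\sB^\star$ with $n\chi'=0$.
\end{lem}
\begin{proof}
Let $\chi\in\sC_N^\star$. We claim that there is $N'\ge N$ such that $\chi(c)=0$ whenever $c\in\sC(\sO)$ satisfies $g(c)\equiv nb\bmod t^{N'}$ for some $b\in\sB(\sO)$. The lemma follows from the claim by applying the theorem to $\sC_{N'}\to\sB_{N'}$.

Since $n\chi=0$, we can change $c$ by an element of $n\sC(\sO)$. We can thus assume that $c$ lies in a fixed finite union $\sC'$ of translates of $\sC^0$. Multiplication by $n$ on $\sB(\sO)/\sB^0(\sO)$ has finite kernel. So $b$ also lies in a fixed finite union $\sB'$ of translates of $\sB^0$.

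Let $\mathcal Z\subset\sC'\times\sB'$ be the closed subscheme given by $g(c)=nb$. It is of finite type over $\sO$. By Greenberg's theorem \cite{Greenberg}, there is $N'\ge N$ such that every point of $\mathcal Z(\sO/t^{N'})$ is congruent modulo $t^N$ to a point of $\mathcal Z(\sO)$. If $(c',b')\in\mathcal Z(\sO)$ is congruent to $(c,b)$ modulo $t^N$, then $\chi(c)=\chi(c')=0$.
\end{proof}

We call a character $\psi$ of a small subgroup $\Sigma\subset B(k)$ continuous if $\psi\circ h\in\sB^\star$ for some chart $(\sB,h)$ with image $\Sigma$.

\begin{lem}\label{lem:HB-small}
Let $\Sigma\subset B(k)$ be small and let $\psi$ be a continuous character of $\Sigma$.
\begin{enumerate}
\item We have $\psi\circ h'\in\sB'^\star$ for every chart $(\sB',h')$ whose image lies in $\Sigma$.
\item Let $\Sigma'$ be small with $n\Sigma'\subset\Sigma\subset\Sigma'$. If $\psi(n\Sigma')=0$, then $\psi$ extends to a continuous character of $\Sigma'$.
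\end{enumerate}
\end{lem}
\begin{proof}
Let $(\sB,h)$ be a chart with image $\Sigma$ such that $\psi\circ h\in\sB^\star$. In (1), let $n$ be the order of $\psi$. In (2), let $(\sB',h')$ be a chart with image $\Sigma'$. In both cases, let $\sC$ be a fiber product of the two charts. The image of $\sC(\sO)$ in $\sB'(\sO)$ is $h'^{-1}(\Sigma)$.

We apply Lemma~\ref{lem:HB-O} to $\sC\to\sB'$ and to the pull-back of $\psi\circ h$. We get $\chi'\in\sB'^\star$ which agrees with $\psi\circ h'$ on $h'^{-1}(\Sigma)$. In (1), this subgroup is all of $\sB'(\sO)$. In (2), it contains the kernel of $h'$, so that $\chi'$ descends to $\Sigma'$.
\end{proof}

By taking products of charts, we see that a character of a sum of two small subgroups is continuous if it is so on each of them. Characters of finite order of finitely generated subgroups are continuous by Lemma~\ref{lem:Easy}. Hence membership in $B^\star$ can be tested on charts of finite type.

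\begin{proof}[Proof of Theorem~\ref{thm:Main-3}]
Let $D=f(A(k))+nB(k)$. The formula $\psi(f(a)+nb)=\chi(a)$ defines a character of $D$. Let $0=\Sigma_0\subset\Sigma_1\subset\cdots$ be as in Lemma~\ref{lem:Small}(3). By Proposition~\ref{prop:Lift} for $(f,n)\colon A\times B\to B$, the group $D\cap\Sigma_i$ is the image of a small subgroup of $(A\times B)(k)$. So it is small, and $\psi$ is continuous on it.

We construct continuous characters $\psi_i$ of $\Sigma_i$ which extend each other and agree with $\psi$ on $D\cap\Sigma_i$. Given $\psi_{i-1}$, it glues with $\psi$ to a continuous character of $\Sigma_{i-1}+(D\cap\Sigma_i)$. This subgroup contains $n\Sigma_i$, on which the character vanishes. Lemma~\ref{lem:HB-small}(2) provides $\psi_i$.

The $\psi_i$ define a character $\chi'$ of $B(k)=\bigcup_i\Sigma_i$ which extends $\psi$. In particular, $n\chi'=0$. The image of every chart lies in some $\Sigma_i$. Hence $\chi'\in B^\star$ by Lemma~\ref{lem:HB-small}(1).
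\end{proof}

\begin{cor}\label{cor:HB}
Let $f\colon A\to B$ be a homomorphism in $\sG_k$. Assume that the torsion subgroup of $B(k)/f(A(k))$ has finite exponent.
\begin{enumerate}
\item Every $\chi\in A^\star$ which vanishes on $(\Ker f)(k)$ comes from $B^\star$.
\item If the class of $b\in B(k)$ in $B(k)/f(A(k))$ is torsion and nonzero, then there is $\chi\in B^\star$ with $\chi\circ f=0$ and $\chi(b)\ne0$.
\end{enumerate}
\end{cor}
\begin{proof}
Let $e$ be the exponent. In (1), let $n\chi=0$. If $f(a)=neb$, then $eb=f(a')$ for some $a'\in A(k)$, and $\chi(a)=\chi(a-na')=0$. So Theorem~\ref{thm:Main-3} applies with the integer $ne$.

In (2), we have $b\notin f(A(k))+eB(k)$. Indeed, if $b=f(a)+eb'$, then $b'$ is torsion modulo $f(A(k))$, and hence $eb'\in f(A(k))$. Let $m>1$ be the order of $b$ modulo $f(A(k))+eB(k)$. We apply Theorem~\ref{thm:Main-3} with the integer $e$ to the map $A\times\Z\to B$, $(a,j)\mapsto f(a)+jb$, and the character $(a,j)\mapsto j/m$.
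\end{proof}

\subsection{Change of the base field}
\begin{lem}\label{lem:Weil}
The following equalities hold for all choices of coefficient fields.
\begin{enumerate}
\item If $k/k_0$ is a finite extension of $d$-local fields and $B\in\sG_k$, then $(R_{k/k_0}B)^\star=B^\star$.
\item Let $\Lambda$ be an Artinian local ring which is finite over two $d$-local subfields $k_1$ and $k_2$. If $\sB$ is a smooth commutative $\Lambda$-group of finite type, then $(R_{\Lambda/k_1}\sB)^\star=(R_{\Lambda/k_2}\sB)^\star$.
\end{enumerate}
\end{lem}
\begin{proof}
We first show that (1) implies (2) for the same $d$. Let $k\subset\Lambda$ be a coefficient field. For large $r$, we have $k_i^{p^r}\subset k$, since the maximal ideal is nilpotent. The groups $R_{\Lambda/k_i}\sB$ and $R_{\Lambda/k}\sB$ have the same Weil restriction to $k_i^{p^r}$. So they have the same continuous characters.

Item (1) is clear for $d=0$. Let $d\ge1$ and write $\sO_0=\kappa_0[[t_0]]$ for the valuation ring of $k_0$. Let $\sB$ be an $\sO$-group of finite type. It is quasi-projective \cite[\S~6.4, Thm.~1]{BLR}, so $R_{\sO/\sO_0}\sB$ exists. Item (2) for $d-1$ and the rings $\sO/t_0^N$ gives $(R_{\sO/\sO_0}\sB)^\star=\sB^\star$.

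The Weil restriction of a chart of finite type of $B$ is a chart of $R_{k/k_0}B$. Conversely, a chart $\sC$ of finite type of $R_{k/k_0}B$ gives a chart $\sC_\sO$ of $B$ by adjunction, and it factors through $R_{\sO/\sO_0}(\sC_\sO)$. This proves (1).
\end{proof}

\section{Characters defined by cohomology classes}\label{sec:Coh}
In this section, we show that the characters obtained by evaluating a cohomology class are continuous. We then compute $\G_a^\star$ and $\G_m^\star$.

\subsection{A criterion for continuity}
We need a residue map in families. Let $k=\kappa((t))$ and let $R$ be a smooth $\kappa$-algebra. The map on cohomology with support
\[
H^i_{\{t=0\}}(R[t],\nu(d))\to H^i_{\{t=0\}}(R[[t]],\nu(d))
\]
is bijective. Indeed, both rings are regular and $F$-finite. The standard exact sequences of logarithmic sheaves (see \cite[\S~2]{Shiho}) reduce the claim first to $\Omega^d_{\log}$, and then to $\Omega^d$ and its subsheaf of closed forms. These are finite modules over the subring of $p$-th powers, and they commute with $t$-adic completion. Their local cohomology is therefore unchanged.

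We let $\Res_R\colon H^{d+1}(R((t)))\{p\}\to H^d(R)\{p\}$ be the composite map
\begin{multline*}
H^1(R((t)),\nu(d))\to H^2_{\{t=0\}}(R[[t]],\nu(d))\cong H^2_{\{t=0\}}(\mathbb P^1_R,\nu(d))\\
\to H^2(\mathbb P^1_R,\nu(d))\to H^1(R,\nu(d-1)).
\end{multline*}
The last arrow comes from the projective bundle formula \cite{Gros}, which applies because $R$ is a filtered colimit of smooth $\F_p$-algebras. The map $\Res_R$ is functorial in $R$. The boundary of $\{t\}$ is the class of the zero section. After fixing a sign, we thus have $\Res_\kappa(b\cup\{t\})=b$. It follows that $\inv_k=\inv_\kappa\circ\Res_\kappa$ on $H^{d+1}(k)\{p\}$.

\begin{prop}\label{prop:Cont}
Let $B\in\sG_k$ and let $\chi$ be a character of $B(k)$ of $p$-power order. Suppose that there are a dense open $U\subset B^0$ and $\alpha\in H^{d+1}(U)\{p\}$ such that $\chi(z)=\inv_k(\alpha(z))$ for all $z\in U(k)$. Then $\chi\in B^\star$.
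\end{prop}
\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Let $d\ge1$. After shrinking $U$, the class $\alpha$ is a sum of symbols $[w]\cup\{x_1,\dots,x_d\}$, where $w$ is a Witt vector of regular functions and the $x_i$ are units on $U$. The set $B^0(k)$ is Zariski dense by the implicit function theorem. Translating by a point of $U(k)$ and subtracting a constant class, we can assume that $0\in U$.

If $z$ is $t$-adically close to $0$, then $[w(z)]=[w(0)]$ in $H^1(k)$. Moreover, each $x_i(z)/x_i(0)$ is then a norm from the cyclic extension defined by $[w(0)]$. Hence $\alpha(z)=\alpha(0)$, and $\chi$ vanishes near $0$.

Let $(\sB,h)$ be a chart of $B$. By the above, $\chi\circ h$ comes from a character $\chi_N$ of $\sB_N(\kappa)$ for some $N$. The complement of $h^{-1}(U)$ in $\sB^0_k$ is a proper closed subset. So its closure in $\sB^0$ misses the generic point of the special fiber. We can thus find an affine open $\sU\subset\sB^0$ with nonempty special fiber such that $h(\sU_k)\subset U$.

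The Weil restriction of $\sU\otimes\sO/t^N$ is a dense affine open $\Spec R\subset\sB_N^0$. As $\sU$ is smooth and affine, the universal point $\Spec R[t]/(t^N)\to\sU$ lifts to an $\sO$-morphism $s\colon\Spec R[[t]]\to\sU$. We let $\alpha'=\Res_R(s^*h^*\alpha)$. A point $\bar z\colon R\to\kappa$ specializes $s$ to a lift $z\in\sU(\sO)$ of $\bar z$, and we get
\[
\inv_\kappa(\alpha'(\bar z))=\inv_k(\alpha(h(z)))=\chi_N(\bar z).
\]
By induction, $\chi_N\in\sB_N^\star$.
\end{proof}

\subsection{The groups $\G_a$ and $\G_m$}
The next two results correspond to \cite[Prop.~3 and Thm.~2]{Kato-Ex}. We verify them for our notion of continuity.

\begin{lem}\label{lem:Ga}
The map $\omega\mapsto(x\mapsto\res_k(x\omega))$ is an isomorphism $\Omega^d_k\to\G_a^\star$. In particular, if $W$ is a finite-dimensional $k$-vector space, then $W^\star$ is a $k$-vector space of the same dimension.
\end{lem}
\begin{proof}
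This is clear for $d=0$. Let $d\ge1$. By Lemma~\ref{lem:HB-small}(1), continuity can be tested on the subgroups $t^{-i}\sO$. So a character of $k$ is continuous if and only if it kills some $t^N\sO$ and is continuous on every line $\kappa t^i$. The lemma follows from \eqref{eqn:res} by induction.
\end{proof}

\begin{prop}\label{prop:Gm}
For $d\ge1$, the map $b\mapsto(x\mapsto\inv_k(b\cup\{x\}))$ is an isomorphism $H^d(k)\to\G_m^\star$.
\end{prop}
\begin{proof}
These characters are continuous by Lemma~\ref{lem:Easy} and Proposition~\ref{prop:Cont}. The map is injective by \cite[Thm.~2]{Kato-Ex}. Its image contains the characters of order prime to $p$ by the duality \cite[Thm.~I.2.17]{Milne-ADT}.

Let $\chi\in\G_m^\star$ be killed by $p$. The map $\dlog\colon R_{k/k^p}\G_m\to R_{k/k^p}\Omega^1_k$ is a homomorphism of $k^p$-groups, and its kernel on rational points is $k^{\times p}$. By Theorem~\ref{thm:Main-3} and Lemmas~\ref{lem:Weil} and~\ref{lem:Ga}, we have $\chi(x)=\res_k(\eta\wedge\dlog x)$ for some $\eta\in\Omega^{d-1}_k$. Thus $\chi$ comes from $[\eta]$.

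If $\chi$ has order $p^m$, then $p^{m-1}\chi$ comes from a class in $H^d(k)\{p\}$. This class has the form $p^{m-1}b$ by divisibility. Subtracting the character of $b$ from $\chi$, we conclude by induction on $m$.
\end{proof}

\section{Existence theorem for curves}\label{sec:Exist}
We prove Theorem~\ref{thm:Main-4} in this section. We fix a regular, integral, projective and generically smooth curve $X$ over $k$, with function field $E$. We cannot assume that $X$ is smooth, because the splitting field of a torus may have no smooth model.

\subsection{Picard scheme with modulus}\label{sec:Pic}
Let $I_E$ be the restricted product of the groups $E_v^\times$ over the closed points of $X$, and let $C_E=I_E/E^\times$. For a nonzero effective divisor $\fm$, let $U_\fm\subset\prod_v\sO_v^\times$ be the subgroup of elements congruent to $1$ modulo $\fm$. Since $H^0(X,\sO_X)$ is a field, we have
\begin{equation}\label{eqn:rigid}
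E^\times\cap U_\fm=\{1\}.
\end{equation}
The functor of line bundles on $X$ with a trivialization along $\fm$ is represented by a group $P_\fm\in\sG_k$ (see \cite[Chap.~8]{BLR}). We have $P_\fm(k)=I_E/E^\times U_\fm$, where a uniformizer at $x\notin\fm$ corresponds to the divisor class $[x]$. We let $C_E^\star=\bigcup_\fm P_\fm^\star$.

\begin{lem}\label{lem:Move}
Let $V\subset X\setminus\fm$ be a smooth dense open. Then $P_\fm(k)$ is generated by the classes of closed points of $V$ which are separable over $k$. This holds over any infinite base field.
\end{lem}
\begin{proof}
The group is generated by pairs $(\sL,\tau)$ with $\sL$ of large degree. The sections of $\sL$ which restrict to $\tau$ on $\fm$ form an affine space. For large degree, vanishing at a given closed point outside $\fm$ is a proper condition on this space. Vanishing to order two at a given geometric point of $V$ is a condition of codimension two. So a general section has a divisor which is supported on $V$ and is \'etale over the base field.
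\end{proof}

\begin{lem}\label{lem:Global-cont}
We have $\chi_\beta\in C_E^\star$ for every $\beta\in H^{d+1}(E)$.
\end{lem}
\begin{proof}
The class $\beta$ extends to a smooth dense open $V\subset X$. Then $\chi_\beta$ kills $\sO_v^\times$ for $v\in V$, and its value on a uniformizer at $v$ is $\inv_{k(v)}(\beta(v))$. At each of the other places, it kills some group of higher units by Proposition~\ref{prop:Gm}. It kills $E^\times$ by the reciprocity law. So it is a character of finite order of $P_\fm(k)$, where we can assume that $V=X\setminus\fm$. By Lemma~\ref{lem:Easy}, we can assume that $\beta$ is $p$-primary.

We apply Lemma~\ref{lem:Move} to the generic point of $P_\fm^0$, over the function field of $P_\fm^0$, and we spread out the result. We get a dense open $U\subset P^0_\fm$, finite \'etale covers $U_i\to U$, morphisms $x_i\colon U_i\to V$ and signs $\epsilon_i$. They have the property that every $z\in U(k)$ is the class of the cycle $\sum_i\epsilon_i(x_i)_*[U_{i,z}]$. For $\alpha=\sum_i\epsilon_i\Cor_{U_i/U}(x_i^*\beta)$, we then have $\chi_\beta(z)=\inv_k(\alpha(z))$. We conclude by Proposition~\ref{prop:Cont}.
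\end{proof}

\subsection{Characters of order $p$}
As $X$ is regular, the sheaf $\Omega^1_X=\Omega^1_{X/k^p}$ is locally free of rank $d+1$. The conormal sequence of a projective embedding shows that $\Omega^{d+1}_X$ is isomorphic to the dualizing sheaf of $X$ over $k$.

For a divisor $D$, we identify $H_D=H^1(X,\Omega^1_X(-D))$ with the group of adelic $1$-forms modulo $\Omega^1_E+\prod_v\Omega^1_{\sO_v}(-D)$. By the reciprocity law, each $\eta\in H^0(X,\Omega^d_X(D))$ defines a character of $H_D$ by the formula
\[
\psi_\eta((\xi_v))=\sum_v\res_{E_v}(\eta\wedge\xi_v).
\]

\begin{lem}\label{lem:Serre}
The map $\eta\mapsto\psi_\eta$ is an isomorphism $H^0(X,\Omega^d_X(D))\to H_D^\star$.
\end{lem}
\begin{proof}
To see that $\psi_\eta$ is continuous, it suffices to check this on the lines spanned by a basis of $H_D$. So we have to show that $c\mapsto\res_{E_v}(c\theta)$ is a continuous character of $k$ for every $\theta\in\Omega^{d+1}_{E_v}$. By Lemma~\ref{lem:Ga}, the same formula defines an element of $(R_{\Lambda/k(v)}\G_a)^\star$ for some Artinian quotient $\Lambda$ of $\sO_v$. By Lemma~\ref{lem:Weil}(2), it lies in $(R_{\Lambda/k}\G_a)^\star$. We now restrict it along $\G_a\to R_{\Lambda/k}\G_a$.

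The map $\eta\mapsto\psi_\eta$ is $k$-linear and injective. Its source and target have the same dimension by Serre duality and Lemma~\ref{lem:Ga}.
\end{proof}

\begin{prop}\label{prop:Order-p}
If $\chi\in C_E^\star$ is killed by $p$, then $\chi=\chi_{[\eta]}$ for some $\eta\in\Omega^d_E$.
\end{prop}
\begin{proof}
We choose $\fn=\sum_vn_v[v]$ so large that $\chi\in P_\fn^\star$ and $H^0(X,\Omega^j_X(-\fn))=0$ for $j=1,2$. The map $\dlog$ sends units congruent to $1$ modulo $p\fn$ to sections of $\Omega^1_X(-p\fn)$. This remains true after base change to any $k^p$-algebra. So $\dlog$ induces a homomorphism of $k^p$-groups
\[
\delta\colon R_{k/k^p}P_{p\fn}\to R_{k/k^p}H_{p\fn},\qquad\delta((y_v))=(\dlog y_v).
\]
We claim that the kernel of $\delta$ on rational points lies in $pP_{p\fn}(k)$. Given the claim, Theorem~\ref{thm:Main-3} and Lemmas~\ref{lem:Weil} and~\ref{lem:Serre} show that $\chi=\psi_\eta\circ\delta=\chi_{[\eta]}$ for some $\eta$.

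Suppose that $\delta((y_v))=0$. There is $\omega\in\Omega^1_E$ such that $\varepsilon_v=\omega-\dlog y_v$ lies in $\Omega^1_{\sO_v}(-p\fn)$ for all $v$. The form $d\omega=d\varepsilon_v$ is a global section of $\Omega^2_X(-p\fn)$, and hence is zero. Let $C$ be the Cartier operator. Then $(1-C)\omega=(1-C)\varepsilon_v$ is a global section of $\Omega^1_X(-\fn)$, and hence is zero too. Thus $\omega=\dlog x$ with $x\in E^\times$. Dividing $(y_v)$ by $x$, we can assume that $\dlog y_v\in\Omega^1_{\sO_v}(-p\fn)$ for all $v$.

As $\dlog y_v$ has no pole, the valuation of $y_v$ is divisible by $p$. We can therefore assume that $y_v$ is a unit. Write $\sO_v=k(v)[[\pi]]$ and $y_v=\sum_ia_i\pi^i$. Since $dy_v\equiv0\bmod\pi^{pn_v}$, we have $da_i=0$ and $ia_i=0$ for $i<pn_v$. So $y_v$ is a $p$-th power modulo $\pi^{pn_v}$. This proves the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Main-4}}
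Let $N$ be the kernel of $\beta\mapsto\chi_\beta$. By Proposition~\ref{prop:Gm} for the fields $E_v$, it consists of the classes which are trivial at all places.

The surjectivity on $p$-primary parts follows from Lemma~\ref{lem:Global-cont} and Proposition~\ref{prop:Order-p}, by the induction on the order used in Proposition~\ref{prop:Gm}. Let $\beta\in N\{p\}$ and write $\beta=p\beta'$. Then $\chi_{\beta'}=\chi_{[\eta]}$ for some $\eta$, by the same two results. Thus $\beta'-[\eta]\in N$ and $p(\beta'-[\eta])=\beta$. So $N\{p\}$ is divisible.

Let now $\ell\ne p$ be a prime and let $n=\ell^m$. We take any $\fm$ such that $V=X\setminus\fm$ is smooth, and we let $\mathcal K$ be the sheaf of units congruent to $1$ modulo $\fm$. The Kummer sequence for $\mathcal K$ gives
\[
0\to P_\fm(k)/n\to H^2_c(V,\mu_n)\to H^2(X,\mathcal K)[n]\to0.
\]
By Poincar\'e duality and \cite[Thm.~I.2.17]{Milne-ADT}, the middle group is finite and dual to $H^{d+1}(V,\mu_n^{\otimes d})$. Up to a universal sign, the class of a separable closed point $x$ pairs with $\beta$ to $\inv_{k(x)}(\beta(x))$. By Lemma~\ref{lem:Move}, the restriction of the pairing to $P_\fm(k)$ is therefore $\pm\chi_\beta$. This gives the surjectivity on $\ell$-primary parts.

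In the limit over $m$, the classes in $H^{d+1}(V,\Q_\ell/\Z_\ell(d))$ which annihilate $P_\fm(k)$ form the Pontryagin dual of the $\ell$-adic Tate module of $H^2(X,\mathcal K)$. This Tate module is profinite and torsion-free, so its dual is divisible. The group $N\{\ell\}$ is the union of the images of these duals as $\fm$ varies. This proves (1) and (2).

For (3), let $y\in I_E$ be killed by $C_E^\star$. As in the proof of Corollary~\ref{cor:HB}(2), Theorem~\ref{thm:Main-3} for the map $\Z\to P_\fm$, $1\mapsto y$, shows that $y\in nP_\fm(k)$ for all $n$ and $\fm$. By Lemma~\ref{lem:Tors}, we get $y\in E^\times U_\fm$ for all $\fm$. The factor in $E^\times$ is independent of $\fm$ by \eqref{eqn:rigid}. Hence $y\in E^\times$. \qed

\section{The Hasse principle}\label{sec:HP}
We now prove Theorems~\ref{thm:Main-1} and~\ref{thm:Main-2}. We return to the notations of \S~\ref{sec:MR}.

For a $K$-torus $T$, a field $F\supset K$ and a smooth $F$-scheme $S$, the cup product defines a pairing $\sH(F,T)\times T(S)\to H^{d+2}(S)$. It satisfies $f^*\gamma\cup x=\gamma\cup f(x)$ for a homomorphism $f$ of tori. If $Q=R_{E/K}\G_m$ for an \'etale $K$-algebra $E$, then $\sH(K,Q)=H^{d+1}(E)$ by Shapiro's lemma, and the pairing becomes $\Cor_{E/K}(\beta\cup\{x\})$. By Lemma~\ref{lem:Weil} and Proposition~\ref{prop:Gm}, it induces isomorphisms
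\begin{equation}\label{eqn:local}
\sH(K_v,Q)\xrightarrow{\ \cong\ }(Q_{K_v})^\star.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:Main-1}}
Let $L/K$ be a finite Galois extension with group $\Gamma$ which splits $G$. A free presentation of the $\Z[\Gamma]$-module $\widehat G$ gives an exact sequence
\begin{equation}\label{eqn:resol}
1\to G\to Q\xrightarrow{f}Q_1,
\end{equation}
where $Q=R_{E/K}\G_m$ and $Q_1$ are powers of $R_{L/K}\G_m$. Since $H^1(K,Q)=0$, we can identify $Y$ with $f^{-1}(h)$ for some $h\in Q_1(K)$.

We denote cocharacter lattices by a lower star, and we let $M=\Ker(Q_*\to Q_{1*})$. Let $Q_0$ be the torus with $Q_{0*}=\bigoplus_{\Delta}\Z[\Gamma/\Delta]\otimes M^\Delta$, where $\Delta$ runs through the subgroups of $\Gamma$. It is a product of tori $R_{L^\Delta/K}\G_m$. The natural map $Q_{0*}\to M$ is surjective on $\Delta$-invariants for every $\Delta$. It defines a homomorphism $g\colon Q_0\to G\subset Q$.

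We choose a place $v_0$ of $K$ which is unramified in $L$. Each of the tori $Q_0$, $Q$ and $Q_1$ is given by a finite product of function fields. We let $P_0$, $P$ and $P_1$ be the corresponding products of Picard schemes, where the modulus is the pull-back of $v_0$. Thus
\[
P(k)=I_E/E^\times U,\qquad U=\Ker\big(Q(\sO_{v_0})\to Q(k(v_0))\big)\times\prod_{v\neq v_0}Q(\sO_v),
\]
where $Q(\sO_v)$ is the maximal bounded subgroup of $Q(K_v)$. Every homomorphism between the three tori induces a homomorphism between these groups of points. The map $g$ is an integral combination of pull-backs along embeddings $L^\Delta\to L$. So it induces a homomorphism of group schemes $P_0\to P$.

Let $y=(y_v)\in I_E$ be an adelic point of $Y$, and let $c\in P(k)$ be its class. Let $Z\subset P(k)$ be the subgroup generated by the images of all the groups $G(K_v)$.

\begin{lem}\label{lem:Z}
We have the following.
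\begin{enumerate}
\item If $c\in Z$, then $Y(K)\neq\emptyset$.
\item $Z$ is the image of $A(k)$ under a homomorphism $A\to P$ in $\sG_k$.
\item The torsion subgroup of $P(k)/Z$ has finite exponent and contains the class of $c$.
\end{enumerate}
\end{lem}
\begin{proof}
If $c\in Z$, we can write $y=zxu$ with $z\in\bigoplus_vG(K_v)$, $x\in Q(K)$ and $u\in U$. Then $f(u)=hf(x)^{-1}$ is a principal idele. It is trivial by \eqref{eqn:rigid}. So $x\in Y(K)$, which proves (1).

For (2), we note that $g(P_0(k))\subset Z$. Let $v$ be unramified in $L$ with decomposition group $\Delta$. The valuation identifies $Q(K_v)/Q(\sO_v)$ with $Q_*^\Delta$, and similarly for $Q_0$ and $Q_1$. It maps $G(K_v)$ into $M^\Delta$, which is the image of $Q_{0*}^\Delta$. Hence
\[
G(K_v)=g(Q_0(K_v))\cdot G(\sO_v),
\]
where we have extended $G$ to a smooth $\sO_v$-group of multiplicative type.

The image of $G(\sO_v)$ in $P(k)$ is zero for $v\ne v_0$. For $v=v_0$, it is the image of $G(k(v_0))$ by Hensel's lemma. The map $G(k(v_0))\to P(k)$ comes from the homomorphism $R_{k(v_0)/k}G\to P$ which changes the trivialization along the modulus. For each of the finitely many ramified places, the image of $G(K_v)$ is finitely generated, because $Q(K_v)/Q(\sO_v)$ is so. We can thus take $A=P_0\times R_{k(v_0)/k}G\times\Z^r$.

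For (3), let $D=\Ker(f\colon P(k)\to P_1(k))$. It contains $c$ and $Z$. The sequence $Q_{0*}\to Q_*\to Q_{1*}$ is exact, and $\Q[\Gamma]$ is semisimple. So there are homomorphisms $s\colon Q\to Q_0$ and $s'\colon Q_1\to Q$ and an integer $e\ge1$ such that $gs+s'f=e$. It follows that $eD\subset g(P_0(k))\subset Z$. On the other hand, $P(k)/D$ embeds in $P_1(k)$, whose torsion has finite exponent by Lemma~\ref{lem:Tors}.
\end{proof}

Theorem~\ref{thm:Main-1} will follow from the next result.

\begin{prop}\label{prop:Key}
If $Y(K)=\emptyset$, then there is $\beta\in\sH(K,Q)$ with the following properties.
\begin{enumerate}
\item For every $v$, the image of $\beta$ in $\sH(K_v,Q)$ is $f^*\gamma_v$ for some $\gamma_v\in\sH(K_v,Q_1)$.
\item $\sum_v\inv_v(\beta\cup y_v)\neq0$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma~\ref{lem:Z} and Corollary~\ref{cor:HB}(2), there is $\chi\in P^\star$ with $\chi(Z)=0$ and $\chi(c)\ne0$. By Theorem~\ref{thm:Main-4} for the factors of $E$, we have $\chi=\chi_\beta$ for some $\beta\in H^{d+1}(E)=\sH(K,Q)$. This gives (2).

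The character of $Q(K_v)$ defined by $\beta$ vanishes on $G(K_v)$, because $\chi(Z)=0$. Let $S=f(Q)$, a subtorus of $Q_1$. The group $S(K_v)/f(Q(K_v))$ embeds in $H^1(K_v,G)$, which has finite exponent. The group $Q_1(K_v)/S(K_v)$ embeds in $(Q_1/S)(K_v)$, whose torsion has finite exponent by Lemma~\ref{lem:Tors}. So Corollary~\ref{cor:HB}(1) applies to $f$ over the $(d+1)$-local field $K_v$. Item (1) now follows from \eqref{eqn:local} for $Q$ and $Q_1$.
\end{proof}

Suppose that $Y(K)=\emptyset$, and let $\beta$ be as in the proposition. Let $\iota\in Q(Y)$ be the inclusion and set $\alpha=\beta\cup\iota\in H^{d+2}(Y)$. On $Y_{K_v}$, we have $\alpha=\gamma_v\cup f(\iota)=\gamma_v\cup h$. This class comes from $H^{d+2}(K_v)$. Hence $\alpha\in H^{d+2}_{\rm lc}(Y)$, and $\rho_Y(\alpha)\ne0$ by (2). This proves Theorem~\ref{thm:Main-1}. \qed

\subsection{Proof of part (1) of Theorem~\ref{thm:Main-2}}
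We take $G=T$ in \eqref{eqn:resol}.

\begin{lem}\label{lem:Right}
The sequence $\sH(K,Q_1)\to\sH(K,Q)\to\sH(K,T)\to0$ is exact.
\end{lem}
\begin{proof}
It suffices to show that $H^{d+2}(K,N\otimes\Q/\Z(d))=0$ for every $\Gamma$-lattice $N$. The $p$-part is $H^2(K,N\otimes\nu(d))$, which vanishes since ${\rm cd}_p(K)\le1$.

For $\ell\neq p$, we use an argument of Tate. Let $L_\infty=L\overline{\F}_p$. Then ${\rm cd}_\ell(L_\infty)\le d+1$ and ${\rm cd}_\ell(K)\le d+2$. By the second bound, we can assume that $N=\Z[\Gamma]$. By the first bound and the norm residue isomorphism, the group to be computed is
\[
H^1\big(L_\infty/L,\ K^M_{d+1}(L_\infty)\otimes\Q_\ell/\Z_\ell(-1)\big).
\]
The group $K^M_{d+1}(L_\infty)$ is a union of finitely generated submodules $N'$ on which the Frobenius $\phi$ acts with finite order. So $\phi-1$ is bijective on $N'\otimes\Q_\ell(-1)$, and hence surjective on $N'\otimes\Q_\ell/\Z_\ell(-1)$. The group is therefore zero.
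\end{proof}

Let $Y=f^{-1}(h)$ represent a class in $\Sha^1(T)$. For almost all $v$, the valuation of a point of $Y(K_v)$ lies in $M^\Delta$. Multiplying by an element of $g(Q_0(K_v))$, we can make this point integral. So $Y$ has an adelic point $(y_v)$. For $\bar\beta\in\Sha'(T)$, we choose a lift $\beta\in\sH(K,Q)$ and we set
\[
\langle Y,\bar\beta\rangle=\sum_v\inv_v(\beta\cup y_v).
\]

This does not depend on $(y_v)$, because $\bar\beta$ is locally trivial. By the reciprocity law, it does not depend on the embedding $Y\subset Q$, which is unique up to $Q(K)$. By Lemma~\ref{lem:Right}, another lift changes the sum by $\sum_v\inv_v(\gamma\cup h)=0$, where $\gamma\in\sH(K,Q_1)$. The pairing is bi-additive. Comparing two embeddings of $T$ with their product shows that it is independent of \eqref{eqn:resol}.

If $Y(K)=\emptyset$, let $\beta$ be as in Proposition~\ref{prop:Key}. Its image $\bar\beta$ in $\sH(K,T)$ lies in $\Sha'(T)$, and $\langle Y,\bar\beta\rangle\neq0$. \qed

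\subsection{Proof of part (2) of Theorem~\ref{thm:Main-2}}
Let $d\ge2$ and write $k=\kappa((t))$, so that $\kappa/\kappa^p$ is infinite. The example uses the link between loops in the reduction of a curve and $R$-equivalence on a constant torus, which is known from \cite{CHHKPS}.

We choose three distinct integers $h_1,h_2,h_3\in[7,11]$ which are prime to $p$. Let $l/k$ be the extension generated by roots of the equations $y^p-y=t^{-h_j}$. It is totally ramified with group $\Gamma=(\Z/p)^3$, and it is defined over $\F_p((t))$. The ramification break of every subextension of degree $p$ lies in $[7,11]$. We consider the $k$-torus
\[
T=\{(a,x)\in\G_m\times R_{l/k}\G_m\mid a^{p^2}=N_{l/k}(x)\}.
\]
Its cocharacter lattice is $M=\{(m_0,m)\in\Z\oplus\Z[\Gamma]\mid p^2m_0=\deg m\}$. Let $R\subset T(k)=(M\otimes l^\times)^\Gamma$ be the subgroup generated by the norms $N_{\Gamma/\Delta}(\mu\otimes y)$, where $\Delta\subset\Gamma$, $\mu\in M^\Delta$ and $y\in(l^\Delta)^\times$.

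\begin{lem}\label{lem:R}
The group $T(k)/R$ is infinite.
\end{lem}
\begin{proof}
Let $W=\kappa^p((t))^\times\cdot(1+t^4\sO)\subset k^\times$. We first show that $W$ contains the norms from every subextension $l'/k$ of degree $p$. The different of $l'/k$ has exponent at least $8(p-1)\ge4p$. So ${\rm Tr}(\sO_{l'})\subset t^4\sO$ by \cite[Chap.~V, \S~3, Lem.~4]{Serre}. For $x,y\in\sO_{l'}$, the difference $N(x+y)-N(x)-N(y)$ is the trace of an element of $\sO_{l'}$. Thus the norm is additive modulo $t^4$. Choose a uniformizer $\pi$ of $l'$ with $N(\pi)\in\F_p((t))$. Then $N(\sum_ia_i\pi^i)\equiv\sum_ia_i^pN(\pi)^i\bmod t^4$ for $a_i\in\kappa$. This proves the assertion.

The coordinate $a$ of $N_{\Gamma/\Delta}((m_0,m)\otimes y)$ is $N_{l^\Delta/k}(y)^{m_0}$. If $\Delta\neq\Gamma$, it lies in $W$ by the above. If $\Delta=\Gamma$, then $p^3$ divides $\deg m$. So $p$ divides $m_0$, and $a\in k^{\times p}\subset W$. We get a homomorphism $a\colon T(k)/R\to k^\times/W$.

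The upper ramification breaks of $l/k$ are at most $11$. Hence $1+t^{12}\sO$ consists of norms from $l$ by \cite[Chap.~V, \S~6, Cor.~3]{Serre}. For $u\in\kappa$, we have $(1+ut^3)^{p^2}\in1+t^{12}\sO$. So $1+ut^3$ lies in the image of $a$. Two such elements agree modulo $W$ only if their parameters agree modulo $\kappa^p$.
\end{proof}

Let $X=\G_m/t^\Z$ be the Tate curve over $k$ and let $K=k(X)$. For $u\in l^\times$, let $\sL_u$ be the line bundle on $X_l$ which is the quotient of $\G_m\times\mathbb A^1$ by $(x,y)\mapsto(tx,uy)$. It is algebraic by rigid GAGA. This construction is compatible with tensor products and with the action of $\Gamma$. So a point $z\in T(k)=\Hom_\Gamma(\widehat T,l^\times)$ defines a $T$-torsor on $X$.

The fiber of this torsor at a closed point $x$ is trivialized by a lift of $x$ to $k(x)^\times$. By Hensel's lemma, its generic fiber has a point over $K_x$. We thus get a homomorphism $T(k)\to\Sha^1(T_K)$. By Lemma~\ref{lem:R}, it suffices to show that its kernel lies in $R$.

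Suppose that the torsor of $z$ has a rational section. The divisor of this section is an element of $(M\otimes{\rm Div}(X_l))^\Gamma$ whose class in $M\otimes\Pic(X_l)$ is that of the torsor. Since ${\rm Div}(X_l)$ is a permutation module, this element is a sum of terms $N_{\Gamma/\Delta}(\mu\otimes[x])$. Here $x$ is a closed point of $X_l$ with stabilizer $\Delta$, and $\mu\in M^\Delta$.

We apply the summation map $\Pic(X_l)\to X(l)=l^\times/t^\Z$. It sends $\sL_u$ to $u^{\pm1}$, with a fixed sign. It sends $[x]$ into $X(l^\Delta)=(l^\Delta)^\times/t^\Z$. We conclude that $z$ lies in the subgroup generated by $R$ and $M^\Gamma\otimes t^\Z$. The latter group is contained in $R$, and so $z\in R$. \qed

\end{document}
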